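\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\bc}{\beta_{\mathrm c}}
\newcommand{\Del}{\mathsf{Del}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SUP}{\textup{(\textbf{SUP})}}
\newcommand{\SUB}{\textup{(\textbf{SUB})}}

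\begin{document}

\title[The critical coupling of Delaunay Potts models]
{The critical coupling of Delaunay Potts models at large activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Delaunay tessellation, Gibbs measures, random-cluster measures, hard discs, critical point, coarse graining, multi-body interaction}

\begin{abstract}
Adams and Eyers proved that planar Delaunay Potts models with a hard-core background have at least $q$ phases when the type interaction $\beta$ and the activity $z$ are both sufficiently large. We find the optimal condition on $\beta$ for this breaking of the type symmetry. In their edge model the threshold is the positive root $\bc$ of $\beta^3+3\beta^2=q$. Given $\kappa>0$, for all large $z$ the symmetry is broken for every $\beta\ge\bc+\kappa$, and no Gibbs measure breaks it for $\beta\le\bc-\kappa$. In their triangle models the threshold is given by the critical point of the three-spin Potts model on the triangular lattice, provided that the angle cut-off of the first triangle model is below $\pi/6$. We also determine the limit of the magnetisation as $z\to\infty$, and we obtain phase transitions at every positive activity. The main step shows that a set of crystal defects whose size is of boundary order cannot shift the percolation threshold of the Delaunay random-cluster model.
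\end{abstract}

\maketitle

\section{Introduction}

Most of the known phase transitions of particles in the continuum are demixing transitions. The first example was the model of Widom and Rowlinson \cite{WR70}, treated by Ruelle \cite{Rue71} and, with a soft repulsion, by Lebowitz and Lieb \cite{LL72}. Chayes, Chayes and Koteck\'y \cite{CCK95} and Georgii and H\"aggstr\"om \cite{GH96} recast demixing as percolation in a continuum random-cluster model. Bertin, Billiot and Drouilhet \cite{BBD04} carried this method over to a repulsion of finite range along Delaunay edges. Adams and Eyers \cite{AE16} then treated three models of infinite range on a hard-core background, one with an edge interaction and two with a triangle interaction. Later work covers an edge potential of finite range without background \cite{AE19} and triangle potentials with geometric hard-core conditions \cite{AH21}. In all these Delaunay models the repulsion is assumed to be sufficiently strong. The strength required comes from a comparison with independent percolation and does not locate the transition.

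In this paper we locate the transition at large activity for the models of \cite{AE16}. As the activity tends to infinity, the range of couplings that break the type symmetry converges to the low-temperature range of the corresponding Potts model on the triangular lattice. Above the lattice critical point there are $q$ ordered phases, and their magnetisation converges to that of the lattice model. Below it, every Gibbs measure is symmetric in the types, whether or not it is translation invariant. For the edge model the threshold is explicit, by the theorem of Beffara and Duminil-Copin \cite{BDC12}. We also show that a large activity is not needed for a phase transition if the coupling is allowed to be large.

We close with the two difficulties of the proof. The first is that we cannot assume the particles to form a single crystal. Counting particles shows only that a square of side $R$ contains $O(R)$ defects. This way of measuring the distance from close packing, through the excess area of Voronoi cells, was used by Magazinov \cite{Mag18} for the percolation of hard discs; see also \cite{Ari14}. It leaves room for grain boundaries which cut through the square, and along these the couplings are far from their lattice values. We show by averaging and the FKG inequality that such defects can neither block supercritical clusters nor carry subcritical ones. The second difficulty is that a new particle can have arbitrarily many Delaunay neighbours. In \cite{AE16} particles are inserted one at a time, and the bound on the cost is exponential in the coupling. We fill whole clusters of holes at once, at a cost which does not depend on the coupling.

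\section{Results}

\subsection{Setup}
Fix an integer $q\ge2$ and let $E=\{1,\dots,q\}$ be the set of marks. We take the hard-core distance $\delta_0$ of \cite{AE16} as the unit of length; for general $\delta_0$ replace $z$ by $z\delta_0^2$. We write $B(x,r)$ for the open disc and $\|\cdot\|$ for the maximum norm. The \emph{size} of a set is its diameter in this norm. All squares are parallel to the axes.

A \emph{packing} is a set $\om\subset\R^2$ whose points have mutual distances at least $1$. An open disc is \emph{empty} if it contains no point of $\om$. Let $\Omega$ be the set of packings in general position, meaning that no circle carries four points and no half-plane is free of points. For $\om\in\Omega$ and $m\in\{2,3\}$, let $\Del_m(\om)$ consist of the $m$-point subsets of $\om$ that lie on the boundary of an empty disc. These are the edges and triangles of the Delaunay triangulation, which is a locally finite triangulation of the plane \cite{M94}. Each model uses one value of $m$, and the elements of $\Del_m(\om)$ are its \emph{tiles}. A tile \emph{meets} a set if its convex hull does.

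For a bounded Borel set $\La$, let $\Del_{3,\La}(\om)$ be the set of Delaunay triangles whose closed circumdisc meets $\La$, and let $\Del_{2,\La}(\om)$ be the set of their edges. Both sets are finite, and $\Del_m(\om)\setminus\Del_{m,\La}(\om)$ is determined by $\om\setminus\La$. The energy in $\La$ of a marked configuration $\bo=(\om,\sigma)$, $\sigma\in E^\om$, is
\[
H_\La(\bo)=\sum_{\tau\in\Del_{m,\La}(\om)}\phi(\tau)\,(1-\delta_\sigma(\tau)).
\]
Here $\delta_\sigma(\tau)$ is the indicator that $\sigma$ is constant on $\tau$, and the type potential $\phi$ is finite, non-negative, measurable and translation invariant. We call $v(\tau)=\ex^{\phi(\tau)}-1$ the \emph{weight} of $\tau$. Write $\ell(\tau)$ for the length of an edge and $\alpha(\tau)$ for the smallest angle of a triangle. The models of \cite{AE16} have a parameter $\beta\ge0$ and the following potentials.
\begin{itemize}
\item \textbf{Edge model:} $m=2$ and $\phi=\log(1+\beta\ell^{-3})$.
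\item \textbf{Triangle model I:} $m=3$ and $\phi=\beta\,\one\{\alpha\ge\alpha_0\}$, where $\alpha_0\in(0,\pi/3)$.
\item \textbf{Triangle model II:} $m=3$ and $\phi=\log(1+\beta\alpha^3)$.
\end{itemize}

Each type has activity $z>0$. Let $\lambda_\La=\sum_{n\ge0}\frac{z^n}{n!}\,\dd x_1\cdots\dd x_n$ be the Lebesgue--Poisson measure on the finite subsets of $\La$. The Gibbs distribution in $\La$ is
\[
\gamma_\La(f\mid\bo)=\frac1{Z_\La(\bo)}\int\lambda_\La(\dd\zeta)\,\one_\Omega(\zeta\cup\om_{\La^{\rm c}})\sum_{\sigma\in E^\zeta}\big(f\ex^{-H_\La}\big)\big((\zeta,\sigma)\cup\bo_{\La^{\rm c}}\big),
\]
where $Z_\La(\bo)\in(0,\infty)$ is the normalisation. A \emph{Gibbs measure} is a probability measure $P$ on marked configurations with positions in $\Omega$ such that $P=P\gamma_\La$ for all bounded $\La$. Gibbs measures exist for all parameters; see \cite{DDG12,AE16} or Section~\ref{sec-exist}. Let $N_{\Delta,s}$ be the number of particles of type $s$ in $\Delta$. If $P$ is translation invariant, then $\rho_s(P)=P(N_{\Delta,s})/|\Delta|$ is the density of type $s$.

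\begin{definition}
A model is \emph{ordered} at $(z,\beta)$ if it has a translation invariant Gibbs measure with $\rho_1>\rho_2=\dots=\rho_q$. It is \emph{symmetric} at $(z,\beta)$ if every Gibbs measure is invariant under all permutations of $E$.
\end{definition}

In an ordered model, permuting the marks gives $q$ different Gibbs measures. This is the phase transition established in \cite{AE16}.

Finally, let $\T$ be the triangular lattice with edges of length $1$. Its tiles are all its edges ($m=2$) or all its faces ($m=3$). Give every tile the same weight $v$. In the Gibbs state of this lattice model with boundary mark $1$, let $\theta_m(v)$ be the probability that a given site has mark $1$ minus the probability that it has mark $2$. The lattice critical point is
\[
v_m=v_m(q)=\inf\{v\colon\theta_m(v)>0\}\in(0,\infty).
\]
By \cite[Theorem~4]{BDC12}, $v_2$ is the positive root of $v^3+3v^2=q$. If $q=2$, a face with unequal marks has exactly two disagreeing edges, and each edge lies in two faces. The two lattice models then coincide, so that $v_3(2)=v_2(2)=\sqrt3-1$.

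\subsection{Results and remarks}

\begin{theorem}[\textbf{Threshold -- Edge model}]\label{thm-edge}
Let $\bc$ be the positive root of $\beta^3+3\beta^2=q$. For every $\kappa>0$ there is $z_0=z_0(q,\kappa)$ such that for all $z\ge z_0$ the edge model is
\begin{enumerate}
\item[(a)] ordered for every $\beta\ge\bc+\kappa$,
\item[(b)] symmetric for every $\beta\le\bc-\kappa$.
\end{enumerate}
\end{theorem}

For $q=2,3,4$ the threshold equals $\sqrt3-1$, $2\cos(\pi/9)-1$ and $1$.

\begin{theorem}[\textbf{Threshold -- Triangle models}]\label{thm-tri}
Statements \textup{(a)} and \textup{(b)} of Theorem~\ref{thm-edge} also hold
\begin{enumerate}
\item[(i)] for triangle model I with $\alpha_0<\pi/6$, where $\bc=\log(1+v_3(q))$,
\item[(ii)] for triangle model II, where $\bc=27\,v_3(q)/\pi^3$.
\end{enumerate}
In model I, $z_0$ depends on $\alpha_0$ as well, and \textup{(b)} holds for every $\alpha_0\in(0,\pi/3)$.
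\end{theorem}

\begin{remark}[\textbf{Comparison with earlier results}]
In \cite{AE16} the coupling must be so large that a whole cell of side more than $18$ is likely to be open, and no converse is proved. For the edge model and triangle model II, the activity required there grows exponentially with $\beta$, whereas $z_0$ above serves all $\beta\ge\bc+\kappa$. For triangle model I the proof there needs $\alpha_0<1/(2\sqrt7)$, which is about $10.8^\circ$.
\end{remark}

The lattice model also determines the order parameter. Let $\bar v$ be the weight of a tile of $\T$. It equals $\beta$, $\ex^\beta-1$ and $\beta\pi^3/27$ in the edge model and in triangle models I and II, respectively.

\begin{theorem}[\textbf{Magnetisation}]\label{thm-mag}
Fix $\beta>\bc$ in one of the three models, with $\alpha_0<\pi/6$ in model I. The ordered Gibbs measures $P_z$ can be chosen so that
\[
\lim_{z\to\infty}\sum_{s\in E}\rho_s(P_z)=\frac2{\sqrt3},\qquad
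\lim_{z\to\infty}\big(\rho_1(P_z)-\rho_2(P_z)\big)=\frac2{\sqrt3}\,\theta_m(\bar v).
\]
\end{theorem}

Our last theorem removes the assumption of a large activity.

\begin{theorem}[\textbf{Phase transition at every activity}]\label{thm-all}
For every $z_1>0$ there are $\beta_1<\infty$ and $\alpha_1>0$ such that the edge model, triangle model II, and triangle model I with $\alpha_0\le\alpha_1$ are ordered for all $z\ge z_1$ and all $\beta\ge\beta_1$.
\end{theorem}

\begin{remark}[\textbf{Other potentials}]
The proofs of (a) and (b) use only the conditions \SUP{} and \SUB{} of Section~\ref{sec-perc}. For example, (a) holds for the constant edge potential $\phi=\beta$ on the hard-core background, with $\bc=\log(1+v_2(q))$.
\end{remark}

\begin{remark}[\textbf{Symmetry versus uniqueness}]
Statement (b) does not assert uniqueness of the Gibbs measure. At $\beta=0$ the positions form a hard-disc gas, which is expected to break rotation invariance at large activity. Our theorems concern the symmetry of the types only.
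\end{remark}

\begin{remark}[\textbf{What is not proved}]
We expect (a) to hold in triangle model I for $\alpha_0\in[\pi/6,\pi/3)$ as well, but we do not prove this. In that range two half-crystals separated by a row of rectangles with sides close to $1$ and $\sqrt3$ need not interact at all, and our estimates on the positions do not exclude such a defect. We also make no claim for $|\beta-\bc|<\kappa$. In particular, we do not show that there is a single transition point at finite $z$.
\end{remark}

Section~\ref{sec-rc} introduces the random-cluster representation and the boundary condition. Section~\ref{sec-perc} proves the percolation estimate on both sides of the threshold. Section~\ref{sec-proofs} supplies the estimates on the positions and completes the proofs of the theorems. The facts we need about the lattice models are derived in the Appendix.

\section{Delaunay random-cluster measure}\label{sec-rc}

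Let $\om\in\Omega$ and let $\xi\subset\om$ with $\om\setminus\xi$ finite. A tile is \emph{active} if it is not contained in $\xi$. For a set $T$ of active tiles, let $k(T)$ be the number of components of the hypergraph $(\om,T)$ that avoid $\xi$. The random-cluster measure is the probability measure
\[
\mu_{\om,\xi}(T)\propto q^{k(T)}\prod_{\tau\in T}v(\tau).
\]
The tiles in $T$ and the inactive tiles are \emph{open}, and the others are \emph{closed}. Let $O\subset\R^2$ be the union of $\om$ and the convex hulls of the open tiles. Two points of $\om$ are joined by open tiles if and only if they lie in the same component of $O$. We write $N_{\Delta\leftrightarrow\xi}$ for the number of points of $\om\cap\Delta$ joined to $\xi$.

This is the many-body random-cluster model of \cite{G94}. Regard $\xi$ as a single vertex. Given all other tiles, an active tile $\tau$ is open with probability $v(\tau)/(v(\tau)+q^{c-1})$, where $c\le3$ is the number of components, formed by the other tiles, that contain a vertex of $\tau$. This number decreases when tiles are opened or vertices are wired together. As for edges \cite[Chapters 2 and 3]{G06}, this has the following consequences.
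\begin{enumerate}
\item[(RC1)] Given the tiles outside a finite set $F$, the tiles in $F$ follow a random-cluster measure with some wiring of the vertices that lie in $\xi$ or in a tile outside $F$. Such measures satisfy the FKG lattice condition, and they increase stochastically with the weights and with the wiring.
\item[(RC2)] Given all other tiles, an active tile is open with probability at least $v(\tau)/(v(\tau)+q^2)$ and closed with probability at least $\ex^{-\phi(\tau)}$.
\end{enumerate}

Fix marks on $\xi$, and let $\nu$ be the Potts distribution of the marks on $\om\setminus\xi$. Expanding $\ex^{-\phi(1-\delta_\sigma)}=\ex^{-\phi}(1+v\delta_\sigma)$ gives the Edwards--Sokal description of $\nu$. First sample $T$ from $\mu_{\om,\xi}$, conditioned on the decreasing event that $T$ does not join points of $\xi$ with different marks. The components of $(\om,T)$ that meet $\xi$ inherit their mark from it, and the others receive independent uniform marks. Let $f$ be a $[0,1]$-valued function of the marks in a set $\Delta$, and let $\pi$ be a permutation of $E$. By the FKG inequality,
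\begin{equation}\label{eq-sym}
|\nu(f)-\nu(f\circ\pi)|\le\mu_{\om,\xi}(N_{\Delta\leftrightarrow\xi}>0).
\end{equation}
If all marks on $\xi$ equal $1$, there is no conditioning, and as in \cite{GH96}
\begin{equation}\label{eq-mag}
\nu(N_{\Delta,1}-N_{\Delta,2})=\mu_{\om,\xi}(N_{\Delta\leftrightarrow\xi}).
\end{equation}

We next choose the boundary condition. Given a scale $R\ge100$, the \emph{cells} are the squares $Q_i=Ri+[-R/2,R/2)^2$, $i\in\Z^2$. A square of side $R$ is \emph{dense} if it contains at least
\[
N_R=\Big\lceil\tfrac2{\sqrt3}R^2-14R\Big\rceil
\]
points. Move each point of $(1+1/R)\T$ by less than $1/(2R)$. The result is a packing. In any square $Q$ of side $R$ it has at least $N_R$ points at distance more than $1$ from $Q^{\rm c}$. Indeed, the Voronoi hexagons of the unmoved points in the concentric square of side $R-3$ cover a square of side $R-5$, so there are at least $\frac2{\sqrt3}(R-6)^2$ such points. Fix one of these packings in general position and call it $\xi_0$. Every point of the plane is at distance less than $1$ from $\xi_0$.

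Let $\La$ be a square made of cells. Put $\xi=\xi_0\setminus\La$ and give all its points the mark $1$. The set $U=\{x\colon\dist(x,\xi)\ge1\}$ is bounded, and we let $\gamma^\xi=\gamma_U(\cdot\mid\xi)$. Under $\gamma^\xi$ the positions $\om=\zeta\cup\xi$ have the law
\[
M_\xi(\dd\zeta)\propto\one_\Omega(\om)\,W(\om)\,\lambda_U(\dd\zeta),\qquad
W(\om)=\sum_{\sigma\colon\sigma|_\xi\equiv1}\ \prod_{\tau\in\Del_m(\om)}\ex^{-\phi(\tau)(1-\delta_\sigma(\tau))}.
\]
By the choice of $U$, every insertion that respects the hard core is allowed. The following bound does not depend on $\phi$, and this is the source of the uniformity in $\beta$.

\begin{lemma}\label{lem-W}
Let $\om,\om'\in\Omega$ contain $\xi$. Let $S$ be the set of points of $\om$ which are missing from $\om'$ or belong to a tile in $\Del_m(\om')\setminus\Del_m(\om)$. Then $W(\om')\ge q^{-|S|}W(\om)$.
\end{lemma}

\begin{proof}
By the Edwards--Sokal description, the markings of $\om$ that equal $1$ on $S$ contribute at least $q^{-|S|}W(\om)$ to $W(\om)$. Restrict such a marking to $\om\cap\om'$ and extend it by $1$ to $\om'$. This map is injective. It does not increase the energy, because all new tiles are monochromatic and $\phi\ge0$.
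\end{proof}

\section{Tile percolation}\label{sec-perc}

Let $\eps\in(0,1/100)$, and call a tile \emph{short} if its diameter is at most $1+\eps$. We consider two conditions on the potential.
\begin{enumerate}
\item[\SUP] There are $v_*>v_m$ and $v_0>0$ such that $v\ge v_*$ on short tiles, and $v\ge v_0$ on all tiles that lie on a circle of radius at most $1+\eps$.
\item[\SUB] There are $v_*\in(0,v_m)$ and $K<\infty$ such that $v\le v_*$ on short tiles, and $\sum_{\tau\in\Del_m(\om),\,\tau\ni x}\phi(\tau)\le K$ for all $\om\in\Omega$ and $x\in\om$.
\end{enumerate}
The two cases are treated together. Let $\La$ be a square made of cells.
\begin{itemize}
\item Under \SUP{} let $\xi=\xi_0\setminus\La$, sample $\om$ from $M_\xi$, and put $X=\R^2\setminus O$.
\item Under \SUB{} sample $\om$ from an arbitrary Gibbs measure, let $\xi=\om\setminus\La$, and put $X=O$.
\end{itemize}
In both cases the open tiles are then sampled from $\mu_{\om,\xi}$, and $\PP$ denotes the joint law. The key estimate says that $X$ has no long paths.

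\begin{proposition}\label{prop-per}
Assume \SUP{} or \SUB. There are $R$ and $z_0$, depending only on $q$, $\eps$ and the constants in the assumption, such that for all $z\ge z_0$, all $\La$, all $i\in\Z^2$ and all integers $j\ge4$,
\begin{equation}\label{eq-key}
\PP\big(X\text{ contains a path from }Q_i\text{ to some }Q_{i'}\text{ with }\|i'-i\|\ge j\big)\le100^{-j}.
\end{equation}
Under \SUB{} we require here that $Q_{i'}\subset\La$ whenever $\|i'-i\|\le j$.
\end{proposition}

The proof takes the rest of this section. We first choose a block scale $L$, then $R=2nL$ with a large integer $n$, and finally $z_0$.

\medskip
\noindent\textbf{Step 1: Coarse graining.}
A $*$-path in $\Z^2$ is a path whose steps have maximum norm $1$. A random subset $\mathcal B$ of a square grid is \emph{$\eta$-sparse} if $\PP(A\subset\mathcal B)\le\eta^{|A|}$ for all finite $A$. We use three elementary facts, with $\eta\le1$.
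\begin{enumerate}
\item[(S1)] The union of two $\eta$-sparse sets is $2\sqrt\eta$-sparse. (Sum over the ways of splitting $A$.)
\item[(S2)] If the bound holds for all $A\subset\Z^2$ whose points are at least $k$ apart in $\|\cdot\|$, then $\mathcal B$ is $\eta^{1/k^2}$-sparse. (Keep the largest residue class of $A$ modulo $k$.)
\item[(S3)] If $\mathcal B\subset a\Z^2$ is $\eta$-sparse, then $\{y\in b\Z^2\colon\dist(y,\mathcal B)\le s\}$ is $(C\eta)^{1/C}$-sparse, where $C$ depends only on $s/a$ and $s/b$. (Points more than $2s$ apart need different points of $\mathcal B$. Sum over these and use (S2).)
\end{enumerate}

A cell is \emph{saturated} if it contains no centre of an empty disc of radius $1+\eps$. The cell $Q_i$ is \emph{sound} if the nine cells $Q_{i'}$ with $\|i'-i\|\le1$ are dense and saturated. The following lemma is proved in Section~\ref{sec-pos}.

\begin{lemma}\label{lem-sound}
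For all $R\ge100$ and $\eta>0$ there is $z_0$ such that the unsound cells are $\eta$-sparse for $z\ge z_0$. It depends only on $R,\eta,q,\eps$ and, under \SUB, on $K$.
\end{lemma}

Every point of a closed disc of radius at least $1+\eps$ lies in a closed subdisc of radius $1+\eps$. Hence, if $Q_i$ is sound, every Delaunay triangle that meets
\[
\widehat Q_i=\{x\colon\|x-Ri\|\le1.4R\}
\]
has circumradius less than $1+\eps$, and so has diameter less than $3$.

We say that $x\in\om$ is \emph{$(s,\eps)$-crystalline} if there is a congruent copy $\T'\ni x$ of $\T$ such that every point of $\T'\cap B(x,s)$ is at distance less than $\eps/2$ from a point of $\om$. In that case the Delaunay triangulation in $B(x,s-3)$ is a perturbed copy of $\T'$, and its tiles are short. To see this, note that every point of the closed circumdisc of a perturbed face is at distance less than $1$ from one of its vertices. By the hard core, that disc contains no further point of $\om$.

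\begin{lemma}\label{lem-defects}
A square $Q$ of side $R$ contains at most $\frac2{\sqrt3}(R+2)^2$ points of a packing. If $R\ge100$ and $Q$ is dense, then all but at most $C_1R$ of these points are $(s,\eps)$-crystalline, where $C_1=C_1(s,\eps)$.
\end{lemma}

\begin{proof}
We recall the classical local form of Thue's theorem, see \cite{FT72}. Let $V_x$ be the part of the Voronoi cell of $x$ inside $B(x,1/\sqrt3)$. It is obtained from this disc by removing one cap for each other point $y\in\om$ with $|x-y|<2/\sqrt3$. The cap subtends an angle $\psi_y\le\pi/3$ at $x$, with equality only if $|x-y|=1$. The caps do not overlap, since an open disc of radius $1/\sqrt3$ cannot contain three points of a packing. As $\sin\psi\ge\frac{3\sqrt3}{2\pi}\psi$ on $[0,\pi/3]$ and $\frac{3\sqrt3}{2\pi}<1$,
\[
a(x):=|V_x|-\frac{\sqrt3}2=\frac16\Big(\sum_y\sin\psi_y+2\pi-\sum_y\psi_y\Big)-\frac{\sqrt3}2\ge0.
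\]
Equality holds only if $x$ has six neighbours at distance $1$. The sets $V_x$, $x\in\om\cap Q$, have disjoint interiors and lie in a square of side $R+2$. This gives the first claim. For dense $Q$ it also gives $\sum_{x\in\om\cap Q}a(x)\le17R$.

There is $t=t(s,\eps)\ge1$ such that $x$ is $(s,\eps)$-crystalline whenever $a\le1/t$ on $\om\cap B(x,t)$. Otherwise take counterexamples with $x=0$ and $t\to\infty$. Packings are compact under local convergence and $a$ is continuous, so a subsequence converges to a packing that contains $0$ and has $a\equiv0$. In this packing every point has six neighbours at distance $1$. It therefore contains a copy of $\T$ through $0$, which is a contradiction.

At most $17tR$ points of $Q$ have $a>1/t$. A non-crystalline point of $Q$ lies within distance $t$ of one of them or of $\partial Q$. By the hard core there are at most $Ct^3R$ such points.
\end{proof}

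\noindent\textbf{Step 2: Blocks.}
Let $L\ge20$. A site $u\in\Z^2$ is \emph{regular} if $B(Lu,2)$ contains a $(4L,\eps)$-crystalline point. It is \emph{faulty} if $X$ contains a path from $\overline B(Lu,L)$ to $\partial B(Lu,2L)$. Given $\om$, the latter event depends only on the tiles that meet $\overline B(Lu,2L)$. It is decreasing under \SUP{} and increasing under \SUB. Let $F_u$ be the set of tiles that meet $B(Lu,3L)$.

In Steps 2 and 3 we fix $\om$ and a sound cell, which we label $Q_0$ for convenience. Under \SUB{} we assume that it lies in $\La$ together with its eight neighbours. We take $R=2nL$ with $n\ge36$ and consider only sites with $\|u\|\le2n$, for which $B(Lu,3L)\subset\widehat Q_0$.

\begin{lemma}\label{lem-block}
There are $L$ and $p>0$, independent of $n$, such that the following holds conditionally on any state of the tiles outside $F_u$.
\begin{enumerate}
\item[(a)] If $u$ is regular, it is faulty with probability at most $16^{-36}$.
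\item[(b)] In any case, $u$ is faulty with probability at most $1-p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In $B(Lu,3L)$ the triangulation is a copy of $\T$ with short tiles. We use the graphs $\mathcal G$ and $\mathcal G^*$ on tiles from the Appendix. Under \SUB, the open tiles met by a path in $X$ form a $\mathcal G$-connected set. Under \SUP, the tiles met by a path in $X$ are closed and form a $\mathcal G^*$-connected set. Let $j=\lfloor L/4\rfloor$. If $u$ is faulty, such a set joins one of the $O(L^2)$ tiles meeting $B(Lu,L+2)$ to graph distance $j$. The graph ball of radius $2j$ around this tile lies in $B(Lu,2L)$. By (RC1), the conditional law in that ball is dominated by the wired lattice measure of weight $v_*$ under \SUB. Under \SUP{} it dominates the free lattice measure of weight $v_*$; here inactive tiles and points of $\xi$ only help. Proposition~\ref{prop-lattice} bounds the probability by $CL^2\ex^{-cL}$, and we fix $L$ accordingly.

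(b) The set $F_u$ has at most $CL^2$ tiles, and each lies on a circle of radius less than $1+\eps$. Under \SUP, by (RC2), all of them are open with probability at least $(v_0/(v_0+q^2))^{CL^2}$. A path in $X\cap\overline B(Lu,2L)$ is then confined to a single triangle, so $u$ is not faulty. Under \SUB{} all of them are closed with probability at least $\ex^{-CKL^2}$, and then $X\cap\overline B(Lu,2L)$ is finite.
\end{proof}

If $\|u-u'\|\ge6$, the tiles outside $F_u$ decide whether $u'$ is faulty. By (a) and (S2), the faulty regular sites are therefore $\frac1{16}$-sparse. Consequently,
\begin{equation}\label{eq-path}
\mu_{\om,\xi}\left(\begin{array}{c}\text{a self-avoiding $*$-path of $j$ faulty regular}\\ \text{sites starts next to a given site}\end{array}\right)\le8^j16^{-j}=2^{-j}.
\end{equation}
For paths in a set $I$ of sites, the same bound holds conditionally on the tiles outside $\bigcup_{u\in I}F_u$.

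\medskip
\noindent\textbf{Step 3: Defects.}
The cell $Q_i$ is \emph{crossed} if a $*$-path of faulty sites joins $\{\|u-2ni\|=n\}$ to $\{\|u-2ni\|=2n\}$. The irregular sites may be numerous enough to form many such paths, and $p$ is very small. The next lemma shows that this does no harm.

\begin{lemma}\label{lem-cross}
For every $\eta>0$ there is $n$ such that, conditionally on any state of the tiles that do not meet $\widehat Q_0$, the sound cell $Q_0$ is crossed with probability at most $\eta$.
\end{lemma}

\begin{proof}
Let $D$ be the set of irregular sites with $\|u\|\le2n$. For $u\in D$ the disc $B(Lu,2)$ contains a point of $\om$ by saturation, and this point is not crystalline. Lemma~\ref{lem-defects}, applied to nine cells, gives $|D|\le C_2n$ with $C_2=18L\,C_1(4L,\eps)$. For integers $s$ put
\[
g(s)=\sum_{d\in D}2^{-|\,\|d\|-s\,|}.
\]
Since $\sum_sg(s)\le3C_2n$, at most $n/4$ values of $s$ have $g(s)>12C_2$. Let $w=\lfloor\sqrt n\rfloor\ge6$. We can choose at least $n/(4w)$ values $s\in[n,2n-w]$, at mutual distance at least $2w$, with $g(s)\le12C_2$. For each of them consider the annulus $I_s=\{s\le\|u\|\le s+w\}$. Let $\mathcal C_s$ be the event that a $*$-path of faulty sites in $I_s$ joins its inner ring to its outer ring. If $Q_0$ is crossed, all the events $\mathcal C_s$ occur.

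Fix $s$ and condition on the tiles outside $\bigcup_{u\in I_s}F_u$. Let $\mathcal E$ be the event that $\mathcal C_s$ is realised by regular sites alone. For $d\in D\cap I_s$, let $\mathcal E_d$ be the event that $d$ is joined to the inner ring by a $*$-path of faulty sites in $I_s$, all of which except $d$ are regular. Following a crossing up to its first irregular site, we see that
\[
\mathcal C_s\subset\mathcal E\cup\bigcup_{d\in D\cap I_s}\mathcal E_d .
\]
By \eqref{eq-path}, $\mathcal E$ has conditional probability at most $16n2^{-w}$, which is at most $1/2$ for large $n$. By \eqref{eq-path} and Lemma~\ref{lem-block}(b), the conditional probability $x_d$ of $\mathcal E_d$ satisfies
\[
x_d\le\min\big\{1-p,\ 2^{-(\|d\|-s)}\big\}.
\]
All these events are monotone in the same direction, and $1-x\ge\ex^{-x/p}$ for $0\le x\le1-p$. By the FKG inequality, $\mathcal C_s$ fails with conditional probability at least
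\[
\tfrac12\prod_d(1-x_d)\ge\tfrac12\ex^{-g(s)/p}\ge\tfrac12\ex^{-12C_2/p}=:c.
\]
This constant does not depend on $n$. The annuli are at least $6$ apart, so the other events $\mathcal C_{s'}$ are determined by the tiles on which we conditioned. Hence $Q_0$ is crossed with probability at most $(1-c)^{n/(4w)}$, which tends to $0$ as $n\to\infty$.
\end{proof}

\noindent\textbf{Step 4: Conclusion.}
Under \SUB{} we consider only cells that lie in $\La$ together with their neighbours. Let $Q_i$ and $Q_{i'}$ be sound with $\|i-i'\|\ge3$. Whether $Q_{i'}$ is crossed is decided by tiles that do not meet $\widehat Q_i$. By Lemma~\ref{lem-cross} and (S2), the cells that are sound and crossed are $\eta^{1/9}$-sparse. We choose $\eta$ small, which fixes $n$ and $R$. By Lemma~\ref{lem-sound} and (S1), we can then choose $z_0$ so that the crossed cells are $\frac1{800}$-sparse for $z\ge z_0$.

A path as in \eqref{eq-key} has size at least $3R$. The sites $u$ whose squares $Lu+[-L/2,L/2)^2$ it meets are therefore faulty, and they form a $*$-connected set. It follows that every cell met by the path is crossed. So there is a self-avoiding $*$-path of $j$ crossed cells starting at $Q_i$. This has probability at most $8^j800^{-j}$, and Proposition~\ref{prop-per} is proved.\qed

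\section{Proofs}\label{sec-proofs}

\subsection{Holes and density}\label{sec-pos}
Let $h>0$ and $r=1+3h$. A grid point $g\in h\Z^2$ is \emph{vacant} if $B(g,1+2h)$ is empty. A grid point nearest to the centre of an empty disc of radius $r$ is vacant.

\begin{lemma}[\textbf{Holes}]\label{lem-holes}
Let $\eta>0$. The vacant points are $\eta$-sparse in each of the following cases:
\begin{enumerate}
\item[(a)] under $M_\xi$, if $z\ge z_0(h,\eta,q)$;
\item[(b)] under $M_\xi$, if $z\ge z_1>0$ and $h\ge h_0(z_1,\eta,q)$;
\item[(c)] under any Gibbs measure for a potential with \SUB, if $z\ge z_0(h,\eta,K)$.
\end{enumerate}
In \textup{(a)} and \textup{(b)} the potential $\phi$, the scale $R$ and the square $\La$ are arbitrary.
\end{lemma}

\begin{proof}
When points are added to a configuration, every new tile contains a new point. Indeed, a disc that is empty after the insertion was empty before.

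(a), (b). Call two grid points adjacent if their distance is at most $3r$. Let $A$ be a finite non-empty set of grid points. If all its points are vacant, let $\widehat A$ be the union of their vacant clusters. This set is finite because vacant points lie in $U$. Fix a possible value $G$ of $\widehat A$, and a maximal subset $G'\subset G$ with mutual distances at least $2r$.

Given $\om$ with $\widehat A=G$, insert an arbitrary packing into each disc $B(g,h)$, $g\in G'$. The result $\om'$ is a packing, and $\om$ is recovered from it by emptying these discs. We claim that the set $S$ of Lemma~\ref{lem-W} satisfies
\begin{equation}\label{eq-S}
|S|\le Cr|G'|
\end{equation}
with an absolute constant $C$.

Let $y\in S$. There is a disc $D$, empty for $\om$, whose boundary contains $y$ and a new point $x\in B(g,h)$ with $g\in G'$. Its radius is at least $|x-y|/2\ge r/6$. If the radius is at most $r$, then $|y-g|\le3r$. Otherwise slide a disc of radius $r$ inside $D$ from the position touching $x$ to the position touching $y$. The grid points nearest to its centres are vacant and form a chain of adjacent points. The first is within $3r$ of $g$, so all of them belong to $G$. The last is within $3r$ of $y$. In both cases $y$ is within $3r$ of $G$, and hence within $5r$ of $G'$.

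It remains to show that at most $Cr$ points $y\in\om$ in a closed disc of radius $5r$ lie on the boundary of an empty disc of radius $r/6$. Let $e_y$ be the unit vector from $y$ towards the centre of such a disc. Emptiness gives $\langle y'-y,e_y\rangle\le3|y'-y|^2/r$ for all $y'\in\om$. Divide the points into a bounded number of classes, such that within a class $|y-y'|\le r/12$ and $|e_y-e|\le1/4$ for a common unit vector $e$. Within a class we then have $|\langle y'-y,e\rangle|\le|y'-y|/2$. The projections on $e^\perp$ are thus at least $\sqrt3/2$ apart, so the class has at most $1+r/6$ points. This proves \eqref{eq-S}.

Let $\Xi$ be the $\lambda_{B(0,h)}$-measure of the set of packings. Integrating Lemma~\ref{lem-W} over $\om$ and over the inserted points gives
\[
M_\xi(\widehat A=G)\le\big(q^{Cr}/\Xi\big)^{|G'|}.
\]
There is a constant $b$, depending only on an upper bound for $r/h$, such that $|G'|\ge|G|/b$ and there are at most $b^k$ possible sets $G$ with $k$ points. The second bound follows by exploring $G$ from $A$ in a graph of bounded degree. Therefore, if $q^{Cr}/\Xi$ is small enough in terms of $b$ and $\eta$,
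\[
M_\xi(\text{all points of $A$ are vacant})\le\sum_{k\ge|A|}b^k\big(q^{Cr}/\Xi\big)^{k/b}\le\eta^{|A|}.
\]
For (a) use $\Xi\ge z\pi h^2$. For (b) note that $r/h\le4$ when $h\ge1$. For large $h$ the disc $B(0,h)$ contains at least $h^2/2$ unit squares at mutual distance at least $1$. Placing at most one point in each gives $\Xi\ge(1+z_1)^{h^2/2}$, so that $q^{Cr}/\Xi\to0$ as $h\to\infty$.

(c) Let $\Delta=B(g,h)$, and condition on a marked configuration outside $\Delta$ with no point in $B(g,1+2h)$. Adding one point to the empty set $\Delta$ respects the hard core and raises $H_\Delta$ by at most $K$. So $g$ is vacant with conditional probability at most $\ex^K/(z\pi h^2)$. These bounds multiply over grid points at mutual distance at least $2r$, and (S2) applies.
\end{proof}

We say that $B(y,t)$ is \emph{shielded} if no empty disc of radius $t$ has its centre on $\partial B(y,3t)$. This event depends only on the points in $B(y,4t)\setminus B(y,2t)$. It confines the range of the interaction, in the spirit of \cite{DDG12}: if $B(y,t)$ is shielded and $D$ is an empty disc, then
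\begin{equation}\label{eq-shield}
\overline D\cap B(y,t)\ne\emptyset\quad\Longrightarrow\quad\overline D\subset\overline B(y,4t).
\end{equation}
This is clear if $D$ has radius at most $t$. Otherwise the centres of the discs of radius $t$ inside $D$ form a connected set, which meets $B(y,2t)$ and avoids $\partial B(y,3t)$.

\begin{lemma}[\textbf{Density}]\label{lem-dense}
Consider either $M_\xi$ or a Gibbs measure for a potential with \SUB. Let $Q$ be a square with centre $y$ and side $R'\ge100$, contained in $\La$ in the first case, and let $z\ge1$. Condition on positions outside $Q$ for which $B(y,R')$ is shielded. Then $Q$ fails to be dense with probability at most $C/z$. The constant depends only on $R'$, $q$ and, in the second case, $K$.
\end{lemma}

\begin{proof}
In the second case condition also on the marks outside $Q$. The positions in $Q$ have a density with respect to $\lambda_Q$. We claim that its values at any two fillings of $Q$ which give configurations in $\Omega$ have a bounded ratio. By \eqref{eq-shield}, for every filling the tiles of $\Del_{m,Q}$ lie in $\overline B(y,4R')$, and this disc holds at most $CR'^2$ points. In the first case the claim follows from Lemma~\ref{lem-W}. In the second it follows from $0\le H_Q\le CKR'^2$, as there are at most $q^{CR'^2}$ markings.

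The fillings with fewer than $N_{R'}$ points have $\lambda_Q$-measure at most $z^{N_{R'}-1}\ex^{R'^2}$. The perturbed lattices of Section~\ref{sec-rc} provide fillings with $N_{R'}$ points at distance more than $1$ from $Q^{\rm c}$. These respect the hard core for every exterior, and they have measure at least $c(R')z^{N_{R'}}$ with $c(R')>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-sound}]
Take $h=\eps/3$. If $Q_i$ is not saturated, or if $B(Ri,R)$ is not shielded, there is a vacant point within $4R$ of $Ri$. By Lemma~\ref{lem-holes}(a),(c) and (S3), these cells are as sparse as we like for large $z$. Next consider the cells $Q_i$ that are not dense although $B(Ri,R)$ is shielded. This event depends only on the points in $B(Ri,4R)$. Under $M_\xi$ it is impossible for cells outside $\La$, by the choice of $\xi_0$. By Lemma~\ref{lem-dense} and (S2) with $k=5$, these cells are $(C/z)^{1/25}$-sparse. Now apply (S1) and (S3).
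\end{proof}

\subsection{Existence of Gibbs measures}\label{sec-exist}
Fix $z>0$, a scale $R$ and a bounded potential $\phi$. All three models have bounded potentials, since $\ell\ge1$. We average over translations as in \cite{GH96,DDG12}. Let $\La_k$ be the union of the cells with $\|i\|\le k$, and let $\xi=\xi_0\setminus\La_{2k}$. Let $P^k$ be the law of a sample of $\gamma^\xi$ translated by $-y$, where $y$ is uniform in $\La_k$.

Fix $h$ as in Lemma~\ref{lem-holes}(b) with $\eta=1/2$. If $B(y,t)$ is not shielded, then for one of $O(t^2)$ grid points $g$, all grid points within $t-r$ of $g$ are vacant. Hence
\begin{equation}\label{eq-tight}
\lim_{t\to\infty}\ \sup_{y,\La}\ M_\xi\big(B(y,t)\text{ is not shielded}\big)=0.
\end{equation}

Let $\Delta\subset B(0,t)$, and let $\mathcal S_t$ be the event that $B(0,t)$ is shielded. For all large $k$ we have $\Delta+\La_k\subset U$, and so $P^k=P^k\gamma_\Delta$. On $\mathcal S_t$, by \eqref{eq-shield}, $H_\Delta$ is bounded and depends only on the configuration in $\overline B(0,4t)$. On this event, therefore, the conditional law in $\Delta$ has a bounded density with respect to the marked Lebesgue--Poisson measure. Together with \eqref{eq-tight}, this gives $\lim_l\limsup_kP^k(A_l)=0$ for all events $A_l\downarrow\emptyset$ that depend on $\Delta$ only. This is local equicontinuity. By \cite[Proposition~4.9]{G88}, applied to the configurations in the unit squares, $(P^k)$ has a cluster point $P$ for the convergence of the expectations of all bounded local measurable functions.

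The measure $P$ is translation invariant, because $P^k$ and any fixed translate of it are at total variation distance $O(1/k)$. It is invariant under the permutations of $\{2,\dots,q\}$. It is carried by packings with no four points on a circle. An empty half-plane would violate $\mathcal S_t$ for all large $t$, whereas $P(\mathcal S_t)\to1$. So the positions lie in $\Omega$ almost surely. If $f$ is bounded and local, so is $\one_{\mathcal S_t}\gamma_\Delta f$. The identity $P^k(\one_{\mathcal S_t}f)=P^k(\one_{\mathcal S_t}\gamma_\Delta f)$ thus passes to $P$. Letting $t\to\infty$ shows that $P$ is a Gibbs measure.

By the hard core, the counting variables are bounded. Hence \eqref{eq-mag} shows that, for every disc or square $\Delta$,
\begin{equation}\label{eq-rho}
\rho_1(P)-\rho_2(P)\quad\text{is a cluster point of}\quad\frac1{|\Delta|\,|\La_k|}\int_{\La_k}\EE\big[N_{\Delta+y\leftrightarrow\xi}\big]\,\dd y .
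\end{equation}
Here $\EE$ refers to the joint law of $\om\sim M_\xi$ and $T\sim\mu_{\om,\xi}$.

\subsection{Breaking and conservation of the type symmetry}

\begin{lemma}\label{lem-order}
Let $\phi$ be bounded. Suppose that \eqref{eq-key} holds for $X=\R^2\setminus O$ and $\om\sim M_\xi$, for all $\La$, $i$ and $j\ge4$. Then the measure $P$ of Section~\ref{sec-exist} satisfies $\rho_1>\rho_2=\dots=\rho_q$.
\end{lemma}

\begin{proof}
Suppose that a Jordan curve in $X$ surrounds a point of $Q_i$ and has size in $[lR,(l+1)R)$. Then it joins a cell $Q_{i'}$ with $\|i'-i\|\le l+1$ to a cell $Q_{i''}$ with $\|i''-i'\|\ge l$. So for integers $j\ge4$,
\begin{equation}\label{eq-curve}
\PP\left(\begin{array}{c}\text{a Jordan curve in $X$ of size at least $jR$}\\ \text{surrounds a point of $Q_i$}\end{array}\right)\le\sum_{l\ge j}(2l+3)^2100^{-l}\le10^{-j}.
\end{equation}

Let $J$ be a horizontal segment of length $4R$ starting at $y$. Suppose that all components of $O$ that meet $J$ are bounded. Their union with $J$ is compact and connected. By local finiteness it has positive distance from the rest of $O$, so a Jordan curve in $X$ surrounds it. By \eqref{eq-curve} this has probability at most $10^{-4}$.

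By \eqref{eq-tight}, choose $t>4R$ so that $B(y,t)$ is shielded with probability at least $3/4$. With probability at least $1/2$, this disc is shielded and an unbounded component of $O$ meets $J$. This component contains a point of $\xi$, and by \eqref{eq-shield} it has a vertex in $\overline B(y,4t)$. Thus $\EE[N_{\Delta+y\leftrightarrow\xi}]\ge1/2$ for $\Delta=\overline B(0,4t)$ and all $y$. The lemma follows from \eqref{eq-rho}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-edge} and~\ref{thm-tri}]
In each model $\bc$ is the value of $\beta$ for which $\bar v=v_m$. The weights increase with $\beta$. As $\eps\to0$, the weights of short tiles converge uniformly to $\bar v$.

(a) Take $\beta=\bc+\kappa$. For small $\eps$ the short tiles have weight at least some $v_*>v_m$. Consider a tile on a circle of radius at most $1+\eps$. If it is an edge, its length is at most $2+2\eps$. If it is a triangle, the hard core and the sine rule give $\sin\alpha\ge1/(2+2\eps)$. This yields the lower bound $v_0$ in the edge model and in model II. It also does so in model I once $\eps$ is small, because $\sin\alpha_0<1/2$. So \SUP{} holds with the same constants for all $\beta\ge\bc+\kappa$. Proposition~\ref{prop-per} and Lemma~\ref{lem-order} give the claim.

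(b) For $\beta\le\bc-\kappa$ all tiles have weight at most $\bar v$, which stays below some $v_*<v_m$. We bound the sum of $\phi$ over the tiles at a point $x$. In the edge model it is at most $\beta\sum_{y\ne x}|x-y|^{-3}\le C\beta$. The angles of the triangles at $x$ add up to $2\pi$, and each is at least the smallest angle of its triangle. This gives the bound $2\pi\beta/\alpha_0$ in model I and $2\pi\beta(\pi/3)^2$ in model II. So \SUB{} holds with the same constants for all $\beta\le\bc-\kappa$.

Let $z\ge z_0$ and let $P$ be any Gibbs measure. Let $f$ be a $[0,1]$-valued function of the marked configuration in a bounded set $\Delta$, and let $\pi$ be a permutation of $E$. Condition on all positions and on the marks outside a large square $\La$. The marks in $\La$ then have the Potts distribution $\nu$ with $\xi=\om\setminus\La$. By \eqref{eq-sym},
\[
|P(f)-P(f\circ\pi)|\le\PP(O\text{ contains a path from }\Delta\text{ to }\La^{\rm c}).
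\]
By Proposition~\ref{prop-per}, the right-hand side tends to $0$ as $\La\uparrow\R^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mag}]
Take $R$ and $z_0$ from Proposition~\ref{prop-per}, and for $z\ge z_0$ let $P_z$ be the measure of Section~\ref{sec-exist}. Fix $\delta>0$. Let $\mathcal D_j(x)$ be the event that open tiles join $x$ to a vertex at graph distance $j$ in the triangulation. By Proposition~\ref{prop-lattice}, the free and wired lattice measures agree at $\bar v$. So we can choose an arbitrarily large $j$, then a large finite set $F$ of lattice tiles, and then $\kappa>0$, such that
\[
\mu^0_{F,\bar v-\kappa}(\mathcal D_j(0))\ge\theta_m(\bar v)-\delta,\qquad
\mu^1_{F,\bar v+\kappa}(\mathcal D_j(0))\le\theta_m(\bar v)+\delta.
\]
By (RC1) there are $s>2j$ and $\eps'>0$ such that $|\mu_{\om,\xi}(\mathcal D_j(x))-\theta_m(\bar v)|\le\delta$ for every $(s,\eps')$-crystalline point $x$ with $\dist(x,\xi)>s$.

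If such a point is joined to $\xi$, then $\mathcal D_j(x)$ occurs. If $\mathcal D_j(x)$ occurs and $x$ is not joined to $\xi$, then the component of $x$ in $O$ is compact and has size at least $j/2$. It is thus surrounded by a Jordan curve in $X$ of at least this size. By \eqref{eq-curve} and the hard core, the expected number of such points in a cell is at most $\delta$ if $j$ was chosen large enough. This holds for all $z\ge z_0$.

Now let $Q\subset\La$ be a square of side $R'\ge R$ at distance more than $s$ from $\La^{\rm c}$. By Lemmas~\ref{lem-holes}(a) and~\ref{lem-dense}, it is dense with probability $1-o(1)$ as $z\to\infty$, uniformly in its position and in $\La$. By Lemma~\ref{lem-defects} it then has $\frac2{\sqrt3}R'^2+O(R')$ points, and all but $C_1(s,\eps')R'$ of them are crystalline. Hence
\[
\Big|\frac{\EE[N_{Q\leftrightarrow\xi}]}{|Q|}-\frac2{\sqrt3}\theta_m(\bar v)\Big|\le C\delta+\frac{C(s,\eps')}{R'}+o(1).
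\]
Apply \eqref{eq-rho}, and let $z\to\infty$, then $R'\to\infty$, then $\delta\to0$. The same count of points gives the limit of the total density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
We verify \eqref{eq-key} for $X=\R^2\setminus O$ and $\om\sim M_\xi$ directly. Let $h\ge1$, $r=1+3h$ and $R=100h$. Call $Q_i$ \emph{bad} if
\begin{enumerate}
\item[(i)] there is a vacant point within $2R$ of $Ri$, or
\item[(ii)] there is none, but a Delaunay triangle that meets $Q_i$ contains a closed tile.
\end{enumerate}
By Lemma~\ref{lem-holes}(b) and (S3), we can fix $h$ so that the cells of kind (i) are as sparse as we like, for all $z\ge z_1$ and all potentials.

If (i) fails, the triangles that meet $Q_i$ have circumradius less than $r$, and there are at most $CR^2$ of them. Their edges are shorter than $2r$ and their angles are at least $\alpha_1:=1/(2r)$. In the models of the theorem, the weights of their tiles therefore tend to infinity with $\beta$, uniformly. For cells with $\|i-i'\|\ge2$ these sets of tiles are disjoint. By (RC2), (S2) and (S1), there is $\beta_1$ such that the bad cells are $\frac1{800}$-sparse for $\beta\ge\beta_1$.

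A path in $X$ that meets a cell which is not bad is confined to one triangle of diameter less than $2r$. So a path as in \eqref{eq-key} meets only bad cells, and \eqref{eq-key} follows as in Step 4. Lemma~\ref{lem-order} completes the proof.
\end{proof}

\appendix

\section{Sharpness for the lattice models}

For a finite set $F$ of tiles of $\T$, let $\mu^0_{F,v}$ and $\mu^1_{F,v}$ be the free and the wired random-cluster measure with constant weight $v$. In the wired measure, all vertices that belong to a tile outside $F$ are identified. By the monotonicity in (RC1), exactly as for edges \cite[Chapter~4]{G06}, the limits $\mu^0_v\le\mu^1_v$ exist, are translation invariant and ergodic, and satisfy the FKG inequality. Moreover, $\theta_m(v)=\mu^1_v(0\leftrightarrow\infty)$. The bounds (RC2) and Peierls' argument give $0<v_m<\infty$.

In the graph $\mathcal G$, two tiles are adjacent if they share a vertex. In $\mathcal G^*$, two faces are adjacent if they share an edge ($m=3$), and two edges are adjacent if they lie in a common face ($m=2$). The symmetries of $\T$ act transitively on both graphs. Fix a tile $o$, and let $F(j)$ and $F^*(j)$ be the balls of radius $j$ around it. Let $\mathcal A_j$ be the event that a $\mathcal G$-path of open tiles joins $o$ to distance $j$. Define $\mathcal A_j^*$ in the same way with closed tiles and $\mathcal G^*$.

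\begin{proposition}\label{prop-lattice}
If $v<v_m$, then $\mu^1_{F(2j),v}(\mathcal A_j)\le C\ex^{-cj}$. If $v>v_m$, then $\mu^0_{F^*(2j),v}(\mathcal A^*_j)\le C\ex^{-cj}$ and $\mu^0_v=\mu^1_v$. The constants $C,c>0$ depend on $q$ and $v$.
\end{proposition}

For $m=2$ this is known from \cite{BDC12,DRT19}. The argument of Duminil-Copin, Raoufi and Tassion also covers $m=3$, and we give it for both values. It rests on three results.
\begin{enumerate}
\item[(T1)] \cite[Theorem~1.1]{DRT19} Let $\mu$ be a positive measure on $\{0,1\}^F$ with the FKG lattice condition, and let $\mathcal A$ be an increasing event. If a decision tree determines $\mathcal A$ and queries $\tau$ with probability $\delta_\tau$, then
\[
\mu(\mathcal A)(1-\mu(\mathcal A))\le\sum_{\tau\in F}\delta_\tau\operatorname{Cov}_\mu(\one_{\mathcal A},\one_{\tau\text{ open}}).
\]
\item[(T2)] \cite[Lemma~3.1]{DRT19} Let $f_j\ge0$ be uniformly bounded, increasing, differentiable functions on a compact interval. Suppose that $f_j\to f$ and $f_j'\ge jf_j/\sum_{l<j}f_l$ for $j\ge1$. Then there is $t_1$ such that $f_j(t)$ decays exponentially for $t<t_1$ and $f(t)>0$ for $t>t_1$.
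\item[(T3)] \cite{She05}, \cite[Theorem~1.5]{DRT19} No translation invariant bond percolation on a planar doubly periodic graph satisfies the FKG inequality and has almost surely both a unique infinite cluster and a unique infinite dual cluster.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop-lattice}]
Put $f_0=1$ and $f_j(t)=\mu^1_{F(2j),\ex^t}(\mathcal A_j)$ for $j\ge1$. Then $f_j'=\sum_\tau\operatorname{Cov}(\one_{\mathcal A_j},\one_{\tau\text{ open}})$, and $f_j(t)$ converges to $\mu^1_{\ex^t}(o\leftrightarrow\infty)$.

For $1\le k\le j$ consider the decision tree which queries the sphere of radius $k$ and then explores its open clusters in $F(j)$. It determines $\mathcal A_j$. A tile at distance $d\ne k$ from $o$ is queried only if one of its neighbours in $F(j)$ is joined by open tiles to distance $l=|d-k|-1$ from itself. The ball of radius $l$ around this neighbour lies in $F(2j)$. By monotonicity in the wiring, the event has probability at most $f_{\lfloor l/2\rfloor}$ for each neighbour. Summing (T1) over $k$ gives
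\[
jf_j(1-f_j)\le C\Big(\sum_{l<j}f_l\Big)f_j'.
\]
By (RC2), $1-f_j$ is bounded below on compact intervals for $j\ge1$. So (T2) applies to a constant multiple of $(f_j)$, and the first claim follows.

The same argument applies to closed tiles, the graph $\mathcal G^*$, free measures and $t=-\log v$. It gives exponential decay at $v$ as soon as closed tiles do not percolate under $\mu^0_{v'}$ for some $v'<v$. Let $v>v_m$. The pressure is convex in $\log v$ and is the same for both boundary conditions. Where it is differentiable, the ordered measures $\mu^0$ and $\mu^1$ have the same density of open tiles, and so they coincide. Choose such a point $v'\in(v_m,v)$. Open tiles percolate under $\mu^0_{v'}=\mu^1_{v'}$. If closed tiles percolated as well, both infinite clusters would exist almost surely by ergodicity. Both would be unique by (RC2) and the argument of Burton and Keane \cite{BK89}. Consider the bond configuration formed by the edges of $\T$ that are contained in an open tile. Its infinite clusters and infinite dual clusters correspond to the infinite open $\mathcal G$-clusters and the infinite closed $\mathcal G^*$-clusters. This contradicts (T3), and the second claim follows.

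In particular, closed tiles do not percolate under $\mu^0_v$. Fix a ball $F$ of $\mathcal G^*$. Explore the tiles outside a large box, the closed $\mathcal G^*$-clusters attached to them, and the neighbours of all these tiles. With probability close to $1$ the exploration does not reach $F$. The tiles bordering the unexplored component of $F$ are then open and join all its boundary vertices. So the conditional law in this component is the wired measure, which dominates $\mu^1_v$. Hence $\mu^0_v\ge\mu^1_v$, and the two measures are equal.
\end{proof}

\begin{thebibliography}{WWW99}

\bibitem[AE16]{AE16} \textsc{S.~Adams} and \textsc{M.~Eyers}, Phase transitions in Delaunay Potts models, J. Stat. Phys. \textbf{162}, 162--185 (2016); arXiv:1504.02769.

\bibitem[AE19]{AE19} \textsc{S.~Adams} and \textsc{M.~Eyers}, The Widom--Rowlinson model on the Delaunay graph, Electron. J. Probab. \textbf{24}, no.~114, 1--41 (2019).

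\bibitem[AH21]{AH21} \textsc{S.~Adams} and \textsc{S.~Horrigan}, Phase transition for Gibbs Delaunay tessellations with geometric hardcore conditions, arXiv:2104.05108 (2021).

\bibitem[Ari14]{Ari14} \textsc{D.~Aristoff}, Percolation of hard disks, J. Appl. Probab. \textbf{51}, 235--246 (2014).

\bibitem[BDC12]{BDC12} \textsc{V.~Beffara} and \textsc{H.~Duminil-Copin}, The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$, Probab. Theory Relat. Fields \textbf{153}, 511--542 (2012).

\bibitem[BBD04]{BBD04} \textsc{E.~Bertin, J.M.~Billiot} and \textsc{R.~Drouilhet}, Phase transition in the nearest-neighbor continuum Potts model, J. Stat. Phys. \textbf{114}, 79--100 (2004).

\bibitem[BK89]{BK89} \textsc{R.M.~Burton} and \textsc{M.~Keane}, Density and uniqueness in percolation, Commun. Math. Phys. \textbf{121}, 501--505 (1989).

\bibitem[CCK95]{CCK95} \textsc{J.T.~Chayes, L.~Chayes} and \textsc{R.~Koteck\'y}, The analysis of the Widom--Rowlinson model by stochastic geometric methods, Commun. Math. Phys. \textbf{172}, 551--569 (1995).

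\bibitem[DDG12]{DDG12} \textsc{D.~Dereudre, R.~Drouilhet} and \textsc{H.-O.~Georgii}, Existence of Gibbsian point processes with geometry-dependent interactions, Probab. Theory Relat. Fields \textbf{153}, 643--670 (2012).

\bibitem[DRT19]{DRT19} \textsc{H.~Duminil-Copin, A.~Raoufi} and \textsc{V.~Tassion}, Sharp phase transition for the random-cluster and Potts models via decision trees, Ann. of Math. \textbf{189}, 75--99 (2019).

\bibitem[FT72]{FT72} \textsc{L.~Fejes T\'oth}, \textit{Lagerungen in der Ebene, auf der Kugel und im Raum}, 2nd ed., Springer (1972).

\bibitem[Geo88]{G88} \textsc{H.-O.~Georgii}, \textit{Gibbs Measures and Phase Transitions}, de Gruyter (1988).

\bibitem[GH96]{GH96} \textsc{H.-O.~Georgii} and \textsc{O.~H\"aggstr\"om}, Phase transition in continuum Potts models, Commun. Math. Phys. \textbf{181}, 507--528 (1996).

\bibitem[Gri94]{G94} \textsc{G.~Grimmett}, Potts models and random-cluster processes with many-body interactions, J. Stat. Phys. \textbf{75}, 67--121 (1994).

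\bibitem[Gri06]{G06} \textsc{G.~Grimmett}, \textit{The Random-Cluster Model}, Springer (2006).

\bibitem[LL72]{LL72} \textsc{J.L.~Lebowitz} and \textsc{E.H.~Lieb}, Phase transition in a continuum classical system with finite interactions, Phys. Lett. \textbf{39A}, 98--100 (1972).

\bibitem[Mag18]{Mag18} \textsc{A.~Magazinov}, On percolation of two-dimensional hard disks, Commun. Math. Phys. \textbf{364}, 1--43 (2018).

\bibitem[M{\o}94]{M94} \textsc{J.~M{\o}ller}, \textit{Lectures on Random Voronoi Tessellations}, Lecture Notes in Statistics \textbf{87}, Springer (1994).

\bibitem[Rue71]{Rue71} \textsc{D.~Ruelle}, Existence of a phase transition in a continuous classical system, Phys. Rev. Lett. \textbf{27}, 1040--1041 (1971).

\bibitem[She05]{She05} \textsc{S.~Sheffield}, Random surfaces, Ast\'erisque \textbf{304} (2005).

\bibitem[WR70]{WR70} \textsc{B.~Widom} and \textsc{J.S.~Rowlinson}, New model for the study of liquid-vapor phase transitions, J. Chem. Phys. \textbf{52}, 1670--1684 (1970).

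\end{thebibliography}
\end{document}
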